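# Barrier-driven localization and the splitting of the Schmid point by frequency-dependent damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a damped quantum particle in a cosine potential has a free or a localized phase at zero temperature. The spectral density is arbitrary, provided the dimensionless friction $\alpha(\omega)$ stays between two positive constants at low frequency. Low barriers are irrelevant if the logarithmic mean of $1/\alpha$ exceeds one, and high barriers localize if the logarithmic mean of $\alpha$ exceeds one. If either mean is below one, the corresponding phase is absent at every barrier height. The two thresholds coincide for Ohmic damping. Persistent frequency dependence separates them, and in between the barrier height drives a transition. The proofs are nonperturbative.

---

A particle in a washboard potential (WB) coupled to a harmonic bath describes both a shunted Josephson junction and a barrier in a Luttinger liquid [1–3]. For Ohmic friction $\alpha$ it is expected to be free for $\alpha<1$ and localized for $\alpha>1$, whatever the barrier height $V_0$. Sassetti, Schomerus and Weiss (SSW) mapped the model exactly onto a tight-binding (TB) model for general spectral densities [4]. The mapping relates the two mobilities but does not decide the phase, and SSW worked out the low-frequency behavior only for power laws.

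Falci and Weiss extended the duality and argued that the environment alone fixes the phase, so that $V_0$ cannot trigger a transition [5]. For Ohmic damping this independence has been questioned [6] and defended [7]. Recent simulations find no transition for non-Ohmic power laws [8]. A transition at finite $V_0$ has been predicted for a two-dimensional triangular potential [9]. Rigorous results concern the related integer-valued chain with inverse-square coupling, which is localized at very strong coupling [10] and Gaussian at very weak coupling [11]. They give no thresholds and do not treat scale-dependent couplings.

In this Letter, we prove sharp criteria for the existence of each phase when the friction is Ohmic only up to a bounded, otherwise arbitrary, frequency-dependent factor. The criteria are logarithmic averages of the two spectral densities paired by SSW. They show that the barrier height does drive a transition in the one-dimensional model, for an interval of damping strengths that we determine exactly.

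The particle has mass $M$ and moves in the potential $-V_0\cos(2\pi Q/Q_0)$. Its translation-invariant coupling to the bath has spectral density $J_{\rm WB}$, which may be continuous or discrete. On the imaginary frequency axis the damping function, assumed finite, and the dimensionless friction are

$$
\hat\gamma(\omega)=\frac{2\omega}{\pi M}\int_0^\infty\frac{J_{\rm WB}(E)\,dE}{E(E^2+\omega^2)},\qquad
\alpha(\omega)=\frac{MQ_0^2}{2\pi\hbar}\,[\omega+\hat\gamma(\omega)] . \tag{1}
$$

We fix a unit of frequency and assume that $\alpha$ and $1/\alpha$ are bounded on $0<\omega\le1$. Let

$$
r(\omega)=M[\omega+\hat\gamma(\omega)]\,\mu_{\rm WB}(i\omega)
$$

be the mobility in units of its value at $V_0=0$. The SSW relations state that the dual TB model has friction $1/\alpha(\omega)$ and relative mobility $1-r(\omega)$. By $T=0$ we mean the limit along any sequence $T\to0$ on which the mobility converges locally uniformly in the upper half plane. Such sequences exist because $|\mu_{\rm WB}(\omega)|\le1/(M\,{\rm Im}\,\omega)$.

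The relevant parameters are

$$
A=\liminf_{\omega\to0}\frac1{\ln(1/\omega)}\int_\omega^1\alpha(\omega')\frac{d\omega'}{\omega'},\qquad
B=\liminf_{\omega\to0}\frac1{\ln(1/\omega)}\int_\omega^1\frac{1}{\alpha(\omega')}\frac{d\omega'}{\omega'} . \tag{2}
$$

We shall prove that at $T=0$ the ratio $r(\omega)\in[0,1]$ is nonincreasing in $V_0$ and has the following properties.

**(I)** If $B>1$, there are $K,\theta>0$ such that $1-r(\omega)\le K\omega^\theta$ for all sufficiently small $V_0$.

**(II)** If $A>1$, there are $K,\theta>0$ such that $r(\omega)\le K\omega^\theta$ for all sufficiently large $V_0$.

**(III)** If $B<1$, then $\liminf_{\omega\to0}r(\omega)<1$ for every $V_0>0$.

**(IV)** If $A<1$, then $\limsup_{\omega\to0}r(\omega)>0$ for every $V_0$.

These are the criteria suggested by integrating the lowest-order weak- and strong-barrier flows [2,3] with a running $\alpha$. The task is to control all orders.

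We work with the equilibrium path integral [12] on a circle of length $\beta=\hbar/k_BT$. For an even function $a(\omega)$, write $a[f]=\beta^{-1}\sum_\omega a(\omega)|\hat f(\omega)|^2$, summed over Matsubara frequencies, and let $a[f_1,f_2]$ be the bilinear form. We also write $f(u)=\int fu\,dt$ and use $\|\cdot\|$ for the $L^2$ norm. With $z=V_0/\hbar$, the path $\varphi=2\pi Q/Q_0$ has weight

$$
\exp\Big(-\tfrac12\Gamma[\varphi]+z\int\cos\varphi\,dt\Big),\qquad
\Gamma(\omega)=\frac{|\omega|\alpha(|\omega|)}{2\pi}\equiv\frac1{C(\omega)} . \tag{3}
$$

The time integral is a Riemann sum whose step $\tau_0$ tends to zero. Expanding $e^{\zeta\cos\varphi}=\sum_qI_q(\zeta)e^{iq\varphi}$ gives a neutral gas of integer charges, $\rho=\sum_tq_t\delta_t$, with weight $e^{-C[\rho]/2}\prod_tI_{q_t}(z\tau_0)$. For a Matsubara frequency $\omega>0$ and $u=\sqrt{2/\beta}\cos\omega t$, completing the square gives

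$$
{\rm Var}\,\varphi(u)=r(\omega)C(\omega),\qquad {\rm Var}\,\rho(u)=[1-r(\omega)]\,\Gamma(\omega). \tag{4}
$$

This is the Euclidean form of the SSW duality, and it shows that $0\le r\le1$.

Besides $C$ we need the dual kernel $C^*=2\pi\alpha/|\omega|$. Both have the form

$$
C(\omega)=c_0+\int_0^\infty\frac{2E}{\omega^2+E^2}\,d\nu(E),\qquad c_0\ge0,\quad\nu\ge0 . \tag{5}
$$

For $C^*$ this is (1), with $d\nu\propto J_{\rm WB}\,dE/E^2$. For $C$ it holds because the reciprocal of a complete Bernstein function, here of $\omega^2$, is a Stieltjes function [13]. In that case $d\nu\propto J_{\rm TB}\,dE/E^2$ and $c_0=0$, and the mass term gives $\int E\,d\nu<\infty$.

From now on $K$ and $c$ denote positive constants that may change from line to line. They are independent of $\beta$, $\omega$ and the length scale. For either kernel, the bound $C(E)\le K/E$ implies

$$
\int_{E'\le E}E'\,d\nu\le KE,\qquad \int_{E'\ge E}\frac{d\nu}{E'}\le \frac KE\qquad(E\le1). \tag{6}
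$$

Integrating (5) and using (6) gives $\nu([E_1,E_2])=\pi^{-1}\int_{E_1}^{E_2}C\,d\omega+O(1)$ for $E_1<E_2\le1$. Hence the exponent

$$
g=\liminf_{\ell\to\infty}\frac{\nu([1/\ell,1])}{2\ln\ell}
$$

equals $B$ for $C$ and $A$ for $C^*$. For a large integer $b$ divisible by four, put $\nu_j=\nu((b^{-j-1},b^{-j}])$. Then $c\ln b\le\nu_j\le K\ln b$. Constants are independent of $b$ until $b$ has been fixed.

Our comparisons rest on four rules. The first two are forms of the inequalities of Ginibre [14] and of Regev and Stephens-Davidowitz [15], and we include their short proofs.

Call an even weight $w\ge0$ on $G=\mathbb R^{a}\times\mathbb Z^{a'}$ *admissible* if the kernel

$$
\mathcal K_w(s,d)=w\big(\tfrac{s+d}2\big)\,w\big(\tfrac{s-d}2\big),
$$

set to zero unless $s-d\in2G$, is positive semidefinite. Gaussians are admissible because their kernel factorizes. For linear $L$ and $\zeta\ge0$, the weight $e^{\zeta\cos L}$ is admissible, with kernel $\exp[2\zeta\cos\frac{L(s)}2\cos\frac{L(d)}2]$. Taking Fourier coefficients shows the same for $I_q(\zeta)$ on $\mathbb Z$. Products, limits, restrictions to closed subgroups and marginals of admissible weights are admissible.

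**(a)** *Multiplying an admissible weight by a positive-definite function $\Phi\ge0$ does not increase the variance of any linear function $L$.*

Take two independent copies $x,x'$ and put $s=x+x'$, $d=x-x'$. The decrease of the variance is a positive multiple of

$$
\iint L(s)L(d)\,\mathcal K_w(s,d)\,\Phi\big(\tfrac{s-d}2\big),
$$

which is nonnegative by the Schur product theorem. Thus variances decrease when a quadratic form is raised. They also decrease on restriction to a closed subgroup, which is a limit of factors $e^{-\lambda L^2}$ and $e^{\lambda\cos L}$. Raising $z$ in (3) is another instance, so $r$ is nonincreasing in $V_0$.

**(b)** *Consider Gaussian weights $e^{-\Gamma/2}$ on $G$ and $e^{-\Gamma'/2}$ on $G'$. If a linear map $\Theta$ sends $G'$ into $G$ and $\Gamma[\Theta x]\le\Gamma'[x]$, then ${\rm Var}_G\,L\ge{\rm Var}_{G'}(L\circ\Theta)$.*

To see this, put the form $\Gamma[x]+(\Gamma'[x']-\Gamma[\Theta x'])+\epsilon|x'|^2$ on $G\times G'$, restrict to $x=\Theta x'$, and let $\epsilon\to0$. In particular, $L^2\le\kappa\Gamma'$ implies ${\rm Var}\,L\le\kappa$.

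Rules (a) and (b) extend to our path spaces by exhausting them with finite-dimensional subspaces. The constant mode is regularized by a term $\epsilon\|\varphi\|^2$ that is removed after each comparison.

The third rule uses the Villain weight, with $y=e^{-\sigma^2/2}$,

$$
w_y(\varphi)=\sum_qy^{q^2}e^{iq\varphi}\ \propto\ \sum_ne^{-(\varphi-2\pi n)^2/2\sigma^2}.
$$

It is admissible, being a marginal of a Gaussian on a subgroup. A *pin* at $x$ is the constraint $\varphi(x)\in2\pi\mathbb Z$.

**(c)** *Let a pinned Gaussian weight be multiplied by factors $e^{\zeta\cos\varphi(x)}$, or $w_y(\varphi(x))$ with $y\le\frac12$, at finitely many points. Delete these factors and instead pin each point independently with probability $\min(1,3\zeta)$, or $\min(1,9y)$. The averaged variance of any linear function is then at most the original one.*

Let $\mathcal P(\varphi)=\sum_q2^{-|q|}e^{iq\varphi}$. It lies in $(0,3]$, and it is admissible because the nonconstant Fourier coefficients of $\ln\mathcal P$ are positive. By the Jacobi triple product, those of $\ln w_y$ have modulus $y^{|q|}/[|q|(1-y^{2|q|})]\le3y\,2^{-|q|}$. Rule (a) therefore lets us replace each factor by $e^{\zeta\mathcal P}$, with $\zeta=3y$ in the Villain case.

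Now expand $e^{\zeta\mathcal P}=\sum_n(\zeta\mathcal P)^n/n!$ at each point. Given the integers $n_x$, pinning the points with $n_x>0$ lowers the variance. Given $\varphi$, the $n_x$ are independent Poisson variables of mean at most $3\zeta$. The pinned set can thus be coupled to lie inside the stated independent set, and further pins lower the variance again. Expansions in random sets of pins are familiar from interface models [16].

**(d)** *Let $W$ be admissible on $\mathbb Z$, with $W(0)=1$ and $W(1)>0$. Then $y^{n^2}/W(n)$ is positive definite if $y\le W(1)/3$. The same holds for any fixed $y<1$ if $W\le1$ and $W(1)$ is close enough to one.*

The $2\times2$ minors of $\mathcal K_W$ give $W(n+1)W(n-1)\ge W(n)^2W(1)^2$, hence $W(n)\ge W(1)^{n^2}$. In the first case the Fourier series of $y^{n^2}/W(n)$ is positive because $\sum_{n\ne0}3^{-n^2}<1$. In the second it converges uniformly to $w_y>0$ as $W(1)\to1$. By (a), replacing $W(n)$ by $y^{n^2}$ in an admissible weight then lowers variances.

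We first show that sparse pins are invisible when $g>1$. Let $C$ be either kernel, let $\Gamma=1/C$, and fix $m\ge2$. Denote by $v(X,m)$ the variance of $\varphi(u)$ for the form $\Gamma[\varphi]+m\|\dot\varphi\|^2$ with pins on a finite set $X$. Suppose $X_0$ is obtained by keeping the points of a finite set independently. We claim that there are $p_*,\theta>0$ such that

$$
\mathbb E\,v(X_0,m)\ge(1-K\omega^\theta)\,C(\omega)\qquad(\omega\le1) \tag{7}
$$

whenever each arc of unit length meets $X_0$ with probability at most $p_*$. The claim also holds with a sine in place of the cosine in $u$.

The proof removes isolated clusters scale by scale, in the spirit of Fröhlich and Spencer [17]. Put $\ell_j=b^j$, $\ell=\ell_j$ and $\ell'=\ell_{j+1}$, with $\beta\ge20\ell'$. Call $x\in X_j$ a *leader* if all points of $X_j$ within distance $\ell'$ of $x$ lie in $[x,x+6\ell]$. These points form its *group*. Distinct leaders $x_i$ are more than $\ell'$ apart.

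We need a bump of low energy around each leader. Let

$$
R(t)=\int_{1/\ell'<E\le1/\ell}e^{-E|t|}\,d\nu(E).
$$

Then $R(0)=\nu_j$ and $0\le\hat R\le C$. By (6), we have $|\dot R|\le K/(\ell+|t|)$ and $\|R\|^2\le K\ell'$, and also $R+\ell'|\dot R|\le Ke^{-|t|/2\ell'}$ for $|t|\ge\ell'/2$. Define

$$
R_1=[R-R(6\ell)]_+,\qquad R_2=\min[R,R(\ell'/2)],\qquad
h_0=\frac{R-R_1-R_2}{R(6\ell)-R(\ell'/2)} .
$$

The denominator is at least $\nu_j-K$. The bump $h_0$ equals one for $|t|\le6\ell$ and vanishes for $|t|\ge\ell'/2$.

Put $h=\sum_i\xi_ih_0(\cdot-x_i)$ with real $\xi_i$, and periodize all functions. Since $\Gamma\hat R\le1$, the corresponding sum of translates of $R$ has $\Gamma$-energy at most $\sum_{i,k}\xi_i\xi_kR(x_i-x_k)\le(\nu_j+K)|\xi|^2$. The bound $\Gamma(\omega)\le K(|\omega|+\omega^2)$ gives

$$
|\Gamma[f_1,f_2]|\le K\|\dot f_1\|\,(\|f_2\|+\|\dot f_2\|). \tag{8}
$$

The sums built from $R_1$ and $R_2$ have amplitude $O(1)$ and vary on the single scales $\ell$ and $\ell'$. By (8), their energies are at most $K|\xi|^2$. Altogether,

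$$
\Gamma[h]\le\Big(1+\frac K{\sqrt{\nu_j}}\Big)\frac{|\xi|^2}{\nu_j},\qquad
\frac{\|h\|^2}{\ell'}+\ell\|\dot h\|^2\le\frac{K|\xi|^2}{\nu_j^2}. \tag{9}
$$

Next choose cutoffs $\chi_i$ that equal one within $6\ell$ of $x_i$, vanish beyond $12\ell$, and satisfy $|\dot\chi_i|\le1/\ell$. For a path $\psi$ set

$$
e=\sum_i\chi_i\,[\psi-\psi(x_i)],\qquad \Theta(\psi,\xi)=\psi-e+h .
$$

Then $\|e\|\le K\ell\|\dot\psi\|$ and $\|\dot e\|\le K\|\dot\psi\|$. The path $\Theta$ is pinned on $X_j$ if $\psi$ is pinned outside the groups and $\psi(x_i)+\xi_i\in2\pi\mathbb Z$. Equations (8) and (9) yield

$$
\begin{aligned}
\Gamma[\psi-e]&\le\Gamma[\psi]+K\ell\|\dot\psi\|^2,\\
2|\Gamma[\psi-e,h]|&\le\ell'\|\dot\psi\|^2+K|\xi|^2/\nu_j^2,\\
m\ell\|\dot\Theta\|^2&\le K\ell\|\dot\psi\|^2+K|\xi|^2/\nu_j^2 .
\end{aligned}
$$

For large $b$ we have $\ell'+K\ell\le m\ell'$, and so

$$
\Gamma[\Theta]+m\ell\|\dot\Theta\|^2\le\Gamma[\psi]+m\ell'\|\dot\psi\|^2+\frac{|\xi|^2}{\sigma_j^2},\qquad\sigma_j^2=\nu_j-K\sqrt{\nu_j}. \tag{10}
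$$

Apply (b) to (10). The square of $\Theta(u)-\psi(u)$ is at most $K\ell'$ times the right side of (10). Its variance is therefore at most $K\ell'$, while that of $\psi(u)$ is at most $C(\omega)\le K/\omega$.

Summing over $\xi$ leaves a factor $w_{y_j}(\psi(x_i))$ at each leader, with $y_j=e^{-\sigma_j^2/2}\le1/9$. We therefore define $X_{j+1}$ by deleting every group and restoring each leader independently with probability $9y_j$. Rule (c) gives

$$
v(X_j,m\ell_j)\ge\mathbb E[\,v(X_{j+1},m\ell_{j+1})\,|\,X_j]-K\sqrt{\ell_{j+1}/\omega}. \tag{11}
$$

Let $p_j$ be the supremum, over arcs of length $\ell_j$, of the probability that the arc meets $X_j$. Each step looks a distance $\ell'+6\ell$, so parts of $X_j$ more than $4\ell_j$ apart are independent. If $x\in X_{j+1}$ is not a restored leader, then $X_j$ has two points more than $6\ell$ apart within distance $2\ell'$ of $x$. Otherwise the leftmost point in that range would lead a group containing $x$. Covering by arcs of length $\ell$, we obtain

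$$
p_{j+1}\le9b\,y_jp_j+25b^2p_j^2 . \tag{12}
$$

For $1<g'<g$ we have $\sum_{i<j}\nu_i\ge2g'j\ln b-K$. Hence

$$
\prod_{i<j}9by_i\le K\big(9e^{K\sqrt{\ln b}}\,b^{1-g'}\big)^j .
$$

Fix $b$ so large that this is at most $K\ell_j^{-\epsilon}$ for some $\epsilon>0$. The $y_j$ are bounded below, so (12) reads $p_{j+1}\le9by_jp_j(1+Kp_j)$. If $p_*$ is small, induction gives $p_j\le2p_*\prod_{i<j}9by_i\le K\ell_j^{-\epsilon}$.

Stop at a scale $\ell=\ell_N\le1/\omega$, and put $f=u\,[1-{\rm dist}(t,X_N)/\ell]_+$. The path $u-f$ vanishes on $X_N$. Restrict to its real multiples and use $x^2/a\ge2Cx-C^2a$. Since $u$ is an eigenfunction of $\Gamma$,

$$
v(X_N,m\ell)\ge C(\omega)-C(\omega)^2\big(\Gamma[f]+m\ell\|\dot u-\dot f\|^2\big).
$$

We have $\mathbb E\|f\|^2\le Kp_N$ and $\mathbb E\|\dot f\|^2\le Kp_N/\ell^2$. By (8), the bracket has mean at most $K(p_N/\ell+\ell\omega^2)$. Together with (11),

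$$
\frac{\mathbb E\,v(X_0,m)}{C(\omega)}\ge1-K\Big(\sqrt{\omega\ell}+\frac{\ell^{-\epsilon}}{\omega\ell}\Big).
$$

For small $\omega$, choose $\ell$ within a factor $b$ of $\omega^{-1/(1+\epsilon/2)}$. This respects $\beta\ge20\ell$ and proves (7). The remaining $\omega\le1$ are covered by enlarging $K$.

Statement (I) follows at once. Add $2\|\dot\varphi\|^2$ to $\Gamma[\varphi]$ in (3) and apply (c) with $\zeta=z\tau_0$. A unit arc then contains a pin with probability at most $6z$, so (7) applies for $z\le p_*/6$.

For (II) and (III) we first move the charges of the washboard gas onto a lattice. Let $\tau$ divide $\beta$, and keep only the charges in cells $[x,x+\Delta)$, where $\Delta\le\tau$ and $x$ runs through a subset of $\tau\mathbb Z$. Write $\rho=\rho'+\dot F$, where $\rho'=\sum_xn_x\delta_x$ carries the total charge of each cell and $F$ is supported in the cells. For any $\varepsilon(\omega)>0$,

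$$
|\hat\rho|^2\le(1+\varepsilon)|\hat\rho'|^2+(1+1/\varepsilon)\,\omega^2|\hat F|^2 . \tag{13}
$$

With $\varepsilon=\min(1,|\omega|)$ this gives

$$
C[\rho]\le\tilde C[\rho']+K\|F\|^2,\qquad \tilde C=(1+\varepsilon)C\le C+\frac K{1+\omega^2}. \tag{14}
$$

We raise the form to the right side of (14) and sum within each cell at fixed $n_x$. As $\tau_0\to0$, the resulting weight is $e^{-\tilde C[\rho']/2}\prod_xW(n_x)$, with the admissible factor

$$
W(n)\propto\int_0^{2\pi}d\varphi\,e^{-in\varphi}\;\mathbb E\exp\Big[z\int_0^\Delta\cos(\varphi+Z_t)\,dt\Big]. \tag{15}
$$

Here $Z$ is a Brownian motion of variance $Kt$. We normalize $W(0)=1$. Then $W\le1$, and $W(1)>0$ for $z>0$.

Moreover, $W(1)\to1$ as $z\to\infty$ at fixed $\Delta$. Indeed, $W(1)=\langle\cos\varphi\rangle$ in the measure on $(\varphi,Z)$ with weight $e^{-zY}$, where $Y=\int_0^\Delta[1-\cos(\varphi+Z_t)]\,dt$. Arbitrarily small values of $Y$ have positive probability, so $\langle Y\rangle\to0$. The $\varphi$-integral of the weight is a positive-definite function of $Z$, so $\langle Z_t^2\rangle\le Kt$ by (a). Averaging the inequality $1-\cos\varphi\le2[1-\cos(\varphi+Z_t)]+Z_t^2$ over $0<t<t_0$ gives $1-W(1)\le2\langle Y\rangle/t_0+Kt_0$, and $t_0$ is arbitrary.

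To prove (II), take $\Delta\le\frac12$, choose $\tau\in[\Delta,2\Delta]$, and use all cells. The difference $\rho(u)-\rho'(u)=-F(\dot u)$ has variance at most $K\omega^2$. This follows from (a) and (b), since $I_q$ is positive definite in $q$. For large $z$, rule (d) replaces $W(n)$ by $e^{-\Delta n^2/2}$.

Now write $2\pi\rho'=\dot\Psi$, where $\Psi$ is a step function with values in $2\pi\mathbb Z$. With $\Gamma^*=1/C^*=\omega^2C/4\pi^2$, we have $\tilde C[\rho']=\tilde\Gamma^*[\Psi]$, where

$$
\tilde\Gamma^*=(1+\varepsilon)\Gamma^*\le K\min(1,|\omega|),\qquad\tilde\Gamma^*\le\Gamma^*+K\omega^2 .
$$

Let $\Theta(\psi,\xi)$ be the step function equal to $\psi(x)+\xi_x$ on $[x,x+\tau)$, and require these values to lie in $2\pi\mathbb Z$. Then

$$
\|\Theta-\psi\|^2\le2\tau^2\|\dot\psi\|^2+2\tau|\xi|^2,\qquad |n|^2\le K(\tau\|\dot\psi\|^2+|\xi|^2).
$$

The cross term $|\tilde\Gamma^*[\psi,\Theta-\psi]|$ is at most $K\|\dot\psi\|\,\|\Theta-\psi\|$. Consequently

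$$
\tilde\Gamma^*[\Theta]+\Delta|n|^2\le\Gamma^*[\psi]+m\|\dot\psi\|^2+K\Delta|\xi|^2, \tag{16}
$$

with $m\ge2$ and $K$ independent of $\Delta$.

Apply (b) and sum over $\xi$. This leaves Villain factors with $y=e^{-1/(2K\Delta)}$. By (c), a unit arc is pinned with probability at most $9y(1+1/\Delta)$, which tends to zero with $\Delta$. We fix $\Delta$ so that (7) applies to $C^*$, whose exponent is $A>1$, and then take $z$ large.

Finally, $\rho'(u)=\omega\Psi(\tilde u)/2\pi$ with $\tilde u=\sqrt{2/\beta}\sin\omega t$. The variance of $\Theta(\tilde u)-\psi(\tilde u)$ is bounded, by (b). Using (4), for small $\omega$,

$$
\sqrt{(1-r)\Gamma}\ \ge\ \frac\omega{2\pi}\sqrt{(1-K\omega^\theta)\,C^*}-K\omega .
$$

Since $\omega^2C^*/4\pi^2=\Gamma\ge c\,\omega$, we obtain $r\le K(\omega^\theta+\omega^{1/2})$. This is (II). The bounds (I) and (II) hold at all Matsubara frequencies $\omega\le1$, uniformly in $T$.

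We turn to the converse statements. Let $C$ be either kernel, now with $g<1$, and let $C_\ell$ be the part $E\le1/\ell$ of the integral in (5). By (6),

$$
C_\ell(\omega)\le K\min\big(1/|\omega|,\ 1/\ell\omega^2\big). \tag{17}
$$

Take $\ell_0\in[1,2]$ and $\ell_j=\ell_0b^j$, and let $\beta$ be a multiple of $2\ell_N$. Define $S_N=\ell_N\mathbb Z$. Obtain $S_j$ by replacing each $x\in S_{j+1}$ with the block $\{x+k\ell_j:0\le k<b/4\}$. The *level-$j$ gas* consists of neutral integer charges on $S_j$, with weight $y_j^{|q|^2}e^{-C_{\ell_j}[\rho]/2}$.

Fix a smooth function $U_0$ with $U_0(t+1)=-U_0(t)$ and $U_0=1$ on $[0,\frac14]$, and put $U(t)=U_0(t/\ell_N)$. Then $U$ is constant on every block, and on every interval $[x,x+\ell_0)$ with $x\in S_0$. We claim that for each $y_0>0$ there are $c>0$ and infinitely many $N$, independent of $\ell_0$ and $\beta$, for which the level-0 gas satisfies

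$$
{\rm Var}\,\rho(U)\ge c\,\beta/\ell_N . \tag{18}
$$

By (a), we may assume $y_0\le1/b$. To pass from $\ell=\ell_j$ to $\ell'=\ell_{j+1}$, write $\rho=\rho'+\dot F$ as before, with blocks in place of cells. This does not change $\rho(U)$. Equations (13) and (17), with $\varepsilon=\min(1,\ell'|\omega|)$, give

$$
C_{\ell'}[\rho]\le C_{\ell'}[\rho']+K|n|^2+K\|F\|^2/\ell' .
$$

Here we used $\varepsilon C_{\ell'}\le K\ell'/(1+\ell'^2\omega^2)$, whose kernel $Ke^{-|t|/\ell'}$ is summable on $\ell'\mathbb Z$.

The remainder $C_\ell-C_{\ell'}$ is a superposition of kernels $e^{-E|t|}$ with $1/\ell'<E\le1/\ell$. Let $O_x=\sum q_sq_te^{-E|s-t|}$, summed within block $x$. The cross term of two blocks separated by a gap $a$ factorizes through their facing endpoints. By the Cauchy–Schwarz inequality it is at most $e^{-Ea}\sqrt{O_xO_{x'}}$. The gaps are at least $3\ell'/4$, so summing over blocks and periodic images bounds the whole form by $(1+Ke^{-E\ell'/2})\sum_xO_x$.

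Integrating over $E$ with the help of (6), we arrive at

$$
C_\ell[\rho]\le C_{\ell'}[\rho']+\sum_xD(q^x). \tag{19}
$$

Here $D$ is a nonnegative quadratic form in the charges $q^x$ of one block. Its value on a single unit charge is at most $\nu_j+K$.

Raise the form to the right side of (19) and sum within each block. This produces the admissible weight

$$
W(n)=\sum_{q:\ \sum_sq_s=n}y_j^{|q|^2}e^{-D(q)/2}.
$$

Single charges give $W(1)\ge\frac b4y_je^{-(\nu_j+K)/2}$. For $y_j\le1/b$ we have $W(0)\le(1+3y_j)^{b/4}\le3$. By (d), the variance of $\rho(U)$ at level $j$ is at least that at level $j+1$, if we set

$$
y_{j+1}=\min\big(1/b,\ K^{-1}b\,e^{-\nu_j/2}\,y_j\big). \tag{20}
$$

For $g<g'<1$, the inequality $\sum_{i<j}\nu_i\le2g'(j+1)\ln b$ holds for infinitely many $j$. Fix $b$ with $b^{1-g'}>K$. The products of the factors $K^{-1}be^{-\nu_i/2}$ are then unbounded, so $y_N=1/b$ for infinitely many $N$.

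At such a level, restrict to disjoint neighboring dipoles, $q_{2k}=-q_{2k+1}=s_k$. By (17), $C_{\ell_N}[\rho]\le K|s|^2$. Raising the form to this bound makes the $\beta/2\ell_N$ integers $s_k$ independent, each with a fixed positive variance. Since $\rho(U)=2\sum_ks_k$, the claim (18) follows.

For (III), use (14) and (15) with $\Delta=1$, $\tau=\ell_0$ and cells at the points of $S_0$. Because $\int E\,d\nu<\infty$, we have $\tilde C-C_{\ell_0}\le K/(1+\omega^2)$, and hence $\tilde C[\rho']\le C_{\ell_0}[\rho']+K|n|^2$. For any $z>0$, rule (d) now leads to a level-0 gas with $y_0>0$. So (18) holds for the washboard gas.

Write $U_0=\sum_{k\ {\rm odd}}a_ke^{i\pi kt}$ and $\omega_N=\pi/\ell_N$. Equation (4) and the bound $\Gamma(k\omega_N)\le Kk^2\omega_N$ give

$$
\sum_kk^2|a_k|^2\,[1-r(|k|\omega_N)]\ge c . \tag{21}
$$

The $a_k$ decay rapidly. Thus $1-r(k\omega_N)\ge c$ for some $1\le k\le k_0$, with $c$ and $k_0$ independent of $N$ and $\beta$. Every large $\beta$ is a multiple of $2\ell_N$ for some $\ell_0\in[1,2]$. Letting first $T\to0$ and then $N\to\infty$ proves (III).

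For (IV), restrict the paths in (3) to the following subgroup. The path changes linearly by $2\pi q_x$, with integer $q_x$, on each interval $[x,x+\ell_0]$ with $x\in S_0$. Elsewhere it is constant with values in $2\pi\mathbb Z$. The potential then contributes an admissible factor $W(q_x)$ with $W(0)=1$ and $W(q)=e^{-z\ell_0}$ for $q\neq0$.

Put $\rho=\sum_xq_x\delta_x$. The function $C^*-C^*_{\ell_0}$ is bounded, and averaging over an interval does not increase the modulus of Fourier coefficients. Therefore

$$
\Gamma[\varphi]=C^*[\dot\varphi/2\pi]\le C^*_{\ell_0}[\rho]+K|q|^2,\qquad\dot\varphi(U)=2\pi\rho(U).
$$

Rule (d) gives a level-0 gas for $C^*$, whose exponent is $A<1$. By (18), ${\rm Var}\,\dot\varphi(U)\ge c\beta/\ell_N$ in the original model. Using (4) and $\omega^2C\le K|\omega|$, we obtain (21) with $r$ in place of $1-r$. This proves (IV).

Consider now the consequences. If $A>1$ and $B>1$, monotonicity in $V_0$ yields thresholds

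$$
0<V_1\le V_2<\infty
$$

such that $r(\omega)\to1$ for $V_0<V_1$ and $r(\omega)\to0$ for $V_0>V_2$. The same bath therefore supports both phases. In the regime of (II) the particle is localized in the strict sense. The correlation function $rC$ is integrable in $\omega$, so its spectral measure is finite and the mean square displacement is bounded for all real times. By the SSW duality, the TB partner is localized at small hopping and free at large hopping.

Multiplying $J_{\rm WB}$ by $\lambda$ changes $A$ into $\lambda A$ and $B$ into $B/\lambda$. The barrier-driven transition thus occurs for

$$
1/A<\lambda<B , \tag{22}
$$

and by (III) and (IV) it occurs for no $\lambda$ outside the closure of this window. If the averages in (2) converge, and $\langle\cdot\rangle_{\log}$ denotes such an average, then

$$
AB-1=\frac1A\Big\langle\frac{(\alpha-A)^2}{\alpha}\Big\rangle_{\log}.
$$

The window then shrinks to the Schmid point exactly when $\alpha(\omega)$ is constant in logarithmic mean square.

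As a first example, take $J_{\rm WB}=\eta\omega[1+a\cos(k\ln\omega)]$ with $0<a\le1$ and $k>0$, and put $\alpha_0=\eta Q_0^2/2\pi\hbar$. Equation (1) gives

$$
\alpha(\omega)=\alpha_0[1+\bar a\cos(k\ln\omega)]+O(\omega),\qquad\bar a=\frac a{\cosh(\pi k/2)} .
$$

Then $A=\alpha_0$ and $B=1/(\alpha_0\sqrt{1-\bar a^2})$, and the window is

$$
1<\alpha_0<(1-\bar a^2)^{-1/2}.
$$

It becomes arbitrarily wide for deep, slow modulation.

As a second example, take the logarithmically discretized Ohmic bath $J_{\rm WB}=\eta\ln\Lambda\sum_{n\ge0}\omega_n^2\,\delta(\omega-\omega_n)$ with $\omega_n=\Lambda^{-n}$ and $\Lambda>1$. Poisson summation gives

$$
\alpha(\omega)=\alpha_0\Big[1+2\sum_{k\ge1}\frac{\cos(2\pi k\ln\omega/\ln\Lambda)}{\cosh(\pi^2k/\ln\Lambda)}\Big]+O(\omega).
$$

The bracket is proportional to the Jacobi function ${\rm dn}$ with nome $\mathsf q=e^{-\pi^2/\ln\Lambda}$. Averaging ${\rm dn}$ and $1/{\rm dn}$ over a period gives the window

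$$
1<\alpha_0<\vartheta_4(0,\mathsf q^2)^{-4}=1+8\mathsf q^2+\cdots .
$$

It is open for every $\Lambda>1$ and exponentially narrow as $\Lambda\to1$. Both examples transfer to a Josephson junction that sees an impedance $Z$, for which $\alpha$ is $h/(4e^2Z)$ at imaginary frequency.

Several questions are not settled here. We have not treated the borderline cases $A=1$ and $B=1$, and we have not shown that $V_1=V_2$. For $B<1<A$ we exclude the free phase at all $V_0>0$ but prove localization only at large $V_0$, and the dual remark applies to $A<1<B$. The exponents $\theta$ are not claimed to be optimal.

In conclusion, the two dual spectral densities each control one phase. The logarithmic mean of the TB friction decides whether a free phase exists, and that of the WB friction decides whether a localized phase exists. For Ohmic damping the two means are reciprocal and there is a single critical damping. For persistently frequency-dependent damping they are not, and the barrier height selects the phase throughout the window (22).
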